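# A length–area proof of the Wronskian theorem for linear families of quasiconformal mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** If Φ and Ψ span a two-dimensional real vector space whose nonzero elements are all K-quasiconformal, then $\operatorname{Im}(\Phi_z\overline{\Psi_z})\ne0$ almost everywhere. We give a short proof of this theorem of Alessandrini–Nesi and Astala–Jääskeläinen. The proof compares the area of the image of a square with the increment along a horizontal segment. It uses no differential equation, no rigidity estimate and no higher integrability.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain. A map $F:\Omega\to\mathbb C$ is *$K$-quasiconformal* if it is a homeomorphism onto its image, belongs to $W^{1,2}_{\rm loc}$, and satisfies $|DF|^2\le KJ_F$ almost everywhere. Here $|DF|$ is the operator norm and $J_F=|F_z|^2-|F_{\bar z}|^2$.

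A *linear family of quasiconformal mappings* is a real vector space $\mathcal F\subset W^{1,2}_{\rm loc}(\Omega)$ whose nonzero elements are all $K$-quasiconformal, for one fixed $K<\infty$. We prove the following statement, which is Theorem 1.2 of [AJ].

**Theorem.** *Let $\mathcal F$ be a linear family of quasiconformal mappings in a domain $\Omega\subset\mathbb C$, let $\Phi,\Psi\in\mathcal F$, and put*
$$\mathcal J(\Phi,\Psi)=\operatorname{Im}\big(\Phi_z\overline{\Psi_z}\big).$$
*Then either $\mathcal J(\Phi,\Psi)\neq0$ almost everywhere in $\Omega$, or $\Phi$ and $\Psi$ are linearly dependent over $\mathbb R$, in which case $\mathcal J(\Phi,\Psi)\equiv0$.*

### Earlier proofs

The question arose in the study of $G$-convergence of Beltrami operators [GIKMS, BDIS], where it was settled for small distortion. I know of three approaches to the general case.

1. **Positive adjoint solutions.** Alessandrini and Nesi [AN] used the reverse Hölder inequality of Bauman [B] and Fabes–Stroock [FS] for nonnegative solutions of adjoint elliptic equations. Astala and Jääskeläinen [AJ] simplified their argument; see also [AIM, §6.4]. That proof constructs a Beltrami equation for $\mathcal F$ and shows that $\mathcal J$ has a sign. It then passes to a reduced Beltrami equation for $f=\Psi\circ\Phi^{-1}$, to a divergence-form equation and to an adjoint equation, and finally quotes [FS].

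2. **Zeros of infinite order.** Jääskeläinen [J] proved a weak reverse Hölder inequality for adjoint solutions of arbitrary sign, and then excluded zeros of infinite order.

3. **Rigidity.** De Philippis, Guerra and Tione [DGT] gave a much shorter proof of Jääskeläinen's result. On each disc they subtract from $f$ a linear map supplied by a Korn-type rigidity estimate. To the difference they apply the reverse Hölder inequality for quasiregular maps, Gehring's higher integrability lemma and the doubling property.

The last two approaches also cover non-injective solutions. That extension is not part of the Theorem and is not treated here.

### What is new

The contribution is the proof in Section 3, which dispenses with all the equations and quoted estimates in items 1–3. For each horizontal segment crossing a square, we subtract from $f$ the map $tz$, with $t$ real, that makes the increment along that segment purely imaginary. This does not change $\operatorname{Im}f_x$. A single area estimate then bounds the $L^2$ norm of $\operatorname{Im}f_x$ on the square by its $L^1$ norm on the segment, and the Theorem follows from Lebesgue's density theorem.

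This choice of $t$, followed by quasisymmetry, was used by Kovalev and Onninen to study reduced quasiconformal maps on lines ([KO1, §3], [KO2, §3]). Combining an area estimate with an average over segments is Gehring's method for the reverse Hölder inequality for $|DF|$ [G]. To my knowledge, it had not been observed that these two devices together prove the Theorem.

## 2. Standard facts

We write $|E|$ for area and $\mathbb D(a,r)$ for the open disc with centre $a$ and radius $r$. A continuous $W^{1,2}_{\rm loc}$ function is locally absolutely continuous on almost every horizontal line, and on almost every circle with a given centre. We also use three textbook properties of quasiconformal maps [AIM, Chapter 3].

**(A) Change of variables.** The inverse of a $K$-quasiconformal map is $K$-quasiconformal, and a composition of two $K$-quasiconformal maps is $K^2$-quasiconformal. A quasiconformal map preserves null sets, and at almost every point it is differentiable with positive Jacobian.

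**(B) Area.** If $F$ is $K$-quasiconformal and $E$ is a Borel subset of its domain, then
$$\int_E|DF|^2\le K\int_EJ_F\le K|F(E)|.$$

**(C) Distortion.** There is a constant $H=H(K)$ with the following property. If $F$ is $K$-quasiconformal in $\mathbb D(a,3\ell)$, $|b-a|=\ell$ and $|c-a|\le2\ell$, then
$$|F(c)-F(a)|\le H\,|F(b)-F(a)|.$$

To show that no difficulty is hidden in (C), the appendix derives it from (A) and (B) in a few lines.

## 3. The proof

**Lemma.** *Let $G\subset\mathbb C$ be a domain and let $f=u+iv:G\to\mathbb C$. Suppose that $f(z)-tz$ is $K$-quasiconformal for every $t\in\mathbb R$. Then $v_x\ne0$ almost everywhere in $G$.*

*Proof.* Let $Z=\{v_x=0\}$. Let $Q$ be a closed square with sides of length $\ell$ parallel to the axes, so small that $\mathbb D(a,3\ell)\subset G$ for all $a\in Q$.

For almost every point $a$ on the left side of $Q$, the function $v$ is absolutely continuous on the horizontal segment $[a,b]$, where $b=a+\ell$. Fix such a point and put
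$$t=\frac{u(b)-u(a)}{\ell},\qquad F(z)=f(z)-tz.$$
Then $F$ is $K$-quasiconformal, and
$$F(b)-F(a)=i\int_{[a,b]}v_x\,dx,\qquad \operatorname{Im}F_x=v_x\ \text{ a.e. in }Q. \tag{1}$$
By (C), the set $F(Q)$ lies in a closed disc of radius $H|F(b)-F(a)|$. Hence, by (B) and (1),
$$\int_Qv_x^2\ \le\ \int_Q|DF|^2\ \le\ K|F(Q)|\ \le\ \pi KH^2\Big(\int_{[a,b]}|v_x|\,dx\Big)^2. \tag{2}$$

The map $F$ depends on $a$, but it does not appear at either end of (2). Take square roots, integrate in $a$ along the left side of $Q$, and apply the Cauchy–Schwarz inequality. With $C=H\sqrt{\pi K}$, this gives
$$\ell\,\|v_x\|_{L^2(Q)}\ \le\ C\int_Q|v_x|\ \le\ C\,|Q\setminus Z|^{1/2}\,\|v_x\|_{L^2(Q)}. \tag{3}$$

The norm $\|v_x\|_{L^2(Q)}$ is finite. It is also nonzero: each $F$ is injective, so the integral in (1) is nonzero for almost every $a$. Cancelling the norm in (3), we obtain
$$|Q\setminus Z|\ge C^{-2}|Q|.$$
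This holds for all sufficiently small squares centred at any given point of $G$. Thus $Z$ has no point of density, and $|Z|=0$. ∎

**Proof of the Theorem.** If $\Phi$ and $\Psi$ are linearly dependent over $\mathbb R$, then so are $\Phi_z$ and $\Psi_z$, and $\mathcal J(\Phi,\Psi)\equiv0$.

Suppose they are independent, and let $f=\Psi\circ\Phi^{-1}$ on $\Phi(\Omega)$. For every real $t$, the map
$$f-t\,\mathrm{id}=(\Psi-t\Phi)\circ\Phi^{-1}$$
is $K^2$-quasiconformal. By the Lemma, $\operatorname{Im}f_x\neq0$ almost everywhere. Therefore, by (A), almost every $z\in\Omega$ has the following properties:

1. $\Phi$ and $\Psi$ are differentiable at $z$, and $J_\Phi(z)>0$;
2. $f$ is differentiable at $\Phi(z)$, and $f_x(\Phi(z))$ is not real;
3. $J_{\Psi-t\Phi}(z)\ge0$ for all rational $t$, and hence, by continuity in $t$, for all real $t$.

Suppose that $\mathcal J(\Phi,\Psi)$ vanishes at such a point $z$. By property 1, $\Phi_z(z)\ne0$, so $\Psi_z(z)=t\Phi_z(z)$ for some real $t$. For this $t$, property 3 reads
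$$-|\Psi_{\bar z}(z)-t\Phi_{\bar z}(z)|^2\ge0.$$
Hence $D\Psi(z)=t\,D\Phi(z)$. Since $D\Phi(z)$ is invertible, the chain rule gives $Df(\Phi(z))=t\,\mathrm{Id}$. So $f_x(\Phi(z))=t$ is real, contradicting property 2. ∎

**Remark.** The first inequality in (3) is a reverse Hölder inequality for $|v_x|$. It takes the place of the inequality that [AN] and [AJ] import from the theory of adjoint equations, and its proof needs no information about the sign of $v_x$.

## Appendix: proof of (C)

This is the classical length–area argument, included for completeness. It gives $H=e^{18\pi^2K}$.

Normalize so that $a=F(a)=0$ and $\ell=1$. Put $B=\mathbb D(0,3)$, $U=F(B)$ and $g=F^{-1}:U\to B$. Let $m=|F(b)|>0$ and $M=|F(c)|$. We may assume $m<M$.

For $m<\rho<M$, let $S_\rho$ be the circle $|w|=\rho$. We claim that $g$ maps some arc of $S_\rho\cap U$, possibly the whole circle, to a curve of length at least $1$.

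* Suppose $S_\rho\subset U$. Since $U$ is simply connected, it contains the disc $|w|\le\rho$. So the Jordan curve $g(S_\rho)$ encloses both $0$ and $b$, and has diameter at least $1$.
* Suppose $S_\rho\not\subset U$. Choose $p\in[0,c]$ with $|F(p)|=\rho$, and follow $S_\rho$ from $F(p)$ until it first leaves $U$. The image of this arc under $g$ starts at $p$ and tends to $\partial B$, so its length is at least $3-|p|\ge1$.

By the claim and the Cauchy–Schwarz inequality, for almost every $\rho\in(m,M)$,
$$1\le\Big(\int_{S_\rho\cap U}|Dg|\,ds\Big)^2\le2\pi\rho\int_{S_\rho\cap U}|Dg|^2\,ds.$$
Divide by $\rho$, integrate over $(m,M)$, and apply (B) to the $K$-quasiconformal map $g$:
$$\log\frac Mm\le2\pi\int_U|Dg|^2\le2\pi K|B|=18\pi^2K.\qquad ∎$$
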